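\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\HS}{\mathscr{H}}
\newcommand{\Res}{\mathscr{R}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\Ext}{\mathscr{P}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{_{\varepsilon}}
\newcommand{\ie}{_{i,\varepsilon}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Operator estimates for Steklov problems: a short proof]
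{A short proof of the operator estimates for Steklov problems in perforated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Remove many small holes from a possibly unbounded domain $\Omega\subset\R^n$, so that their surface area per unit volume tends to a function $Q$. Khrabustovskyi and Taskinen proved that the resolvent of the Steklov problem in the perforated domain converges in norm to the resolvent of the problem $-\Delta u=\lambda Qu$, with an explicit rate, and that the same rate bounds the Hausdorff distance between the spectra. We give a short proof of both results in full generality. The resolvent estimate rests on one inequality in a single cell, obtained by comparing a function with its dilation. The spectral estimate then follows by a similarity transformation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

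A boundary condition imposed on a large number of small holes often turns, in the limit, into a term of the differential equation; see the monograph \cite{MK06}. This note concerns that effect for the Steklov problem
\begin{equation}\label{Steklov}
\Delta u\e=0\ \text{ in }\Omega\e,\qquad
\frac{\partial u\e}{\partial\nu}=\lambda\e u\e\ \text{ on }\partial D\ie,\qquad
u\e=0\ \text{ on }\partial\Omega,
\end{equation}
where $\Omega\e$ is a fixed domain $\Omega$ with the holes $D\ie$ removed.

Periodic holes whose size is comparable to the period were treated by M.~Vanninathan \cite{Va81}. A.~Girouard, A.~Henrot and J.~Lagac\'e \cite{GHL21} took smaller balls, each with surface area comparable to the volume of its cell, and arrived at the equation
\begin{equation}\label{hom}
-\Delta u=\lambda Qu\ \text{ in }\Omega .
\end{equation}
Manifolds and variable weights $Q$ followed in \cite{GL21,GKL21}. For balls in a closed manifold and a smooth weight, Z.~Huang and R.~Venkatraman \cite{HV26} have found the optimal convergence rate of each individual eigenvalue. For operator estimates in the related Robin problem, see \cite{KP22,BK22}.

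A.~Khrabustovskyi and J.~Taskinen \cite{KT26} allowed non-periodic holes of general shape, unbounded weights and unbounded domains. For the resolvents $\Res\e$ of \eqref{Steklov} and $\Res$ of \eqref{hom} they proved
\begin{equation}\label{intro}
\|\Res\e\J\e-\J\e\Res\|_{H^1_0(\Omega)\to H^1(\Omega\e)}\le C\delta\e,
\qquad
\dist_H(\sigma(\Res\e),\sigma(\Res))\le C\delta\e,
\end{equation}
where $\J\e$ is the restriction to $\Omega\e$ and $\delta\e\to0$ is explicit \cite[Theorems~2.4 and~2.7]{KT26}. Theirs is the only proof in this generality that we know of. It passes from each hole to its cell through intermediate balls and shells. Along the way it uses an inequality from \cite{MK06}, the isoperimetric and Payne--Weinberger inequalities, the Faber--Krahn inequality for the Robin Laplacian, and eigenvalue asymptotics in thin layers. The spectral bound needs two further arguments with approximate eigenfunctions.

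We prove \eqref{intro} without these tools. There are three changes.
\begin{itemize}
\item All comparisons between a hole and its cell are replaced by one two-sided inequality (Lemma~\ref{lem:cell}), which comes from a dilation of the cell.
\item Summed over the cells, this inequality shows that the surface form and the limiting bulk form are $O(\delta\e)$-close on $H^1(\Omega)$. This controls the main error term, and it also lets the perforated problem inherit its coercivity from the limiting one.
\item With $\Ext\e$ the harmonic extension into the holes, the operator $\Ext\e\Res\e\J\e$ is $O(\delta\e)$-close to $\Res$ and is uniformly similar to $\Res\e\oplus0$. A Neumann series then gives both halves of the spectral bound.
\end{itemize}

From \cite{KT26} we keep the error identity \eqref{identity}, the use of $H^2$-regularity, the H\"older--Sobolev argument on unit cubes, and the bounds on $\Ext\e$ (extension bounds of this kind go back to \cite{CS79}). Comparing the surface and bulk measures as functionals on a Sobolev space is the approach of \cite{GKL21}, and the balance of their masses in each cell is exploited in \cite{GHL21,GL21,HV26}. Lemma~\ref{lem:dil} is a coordinate-free form of the classical integration along rays, which is also used in \cite[Lemma~3.2]{KT26}; the midpoint argument in its proof is folklore. The last step is the argument of Bauer and Fike \cite{BF60}. For other ways of comparing operators that act in different spaces, see \cite{PZ24}.

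Section~\ref{sec2} contains the assumptions and the statements, Section~\ref{sec3} the local estimates, and Section~\ref{sec4} the proofs of the theorems.

\section{Problem setting}\label{sec2}

We write $\|\cdot\|_E$ and $(\cdot,\cdot)_E$ for the norm and scalar product of $L^2(E)$, where $E$ is a subset of $\R^n$ or a hypersurface. The mean of $u$ over $E$ is $\langle u\rangle_E$, and $\B(r,z)$ is the open ball of radius $r$ about $z$. As in \cite{KT26}, $\eps$ runs through $1,\frac12,\frac13,\dots$, so quantities that converge as $\eps\to0$ are bounded. Constants $C$ do not depend on $\eps$, on the cell, or on the functions involved.

\subsection{Geometry}

Let $\Omega\subset\R^n$, $n\ge2$, be a domain, bounded or not, which is uniformly regular of class $C^2$ \cite[Definition~1]{Br61}. We use two classical facts about such domains. There is a bounded extension operator $\mathscr{E}:H^1(\Omega)\to H^1(\R^n)$ \cite[\S4.11 and Theorem~5.24]{AF03}. Moreover, by \cite[Theorem~2]{Br61}, if $u\in H^1_0(\Omega)$ and $\Delta u\in L^2(\Omega)$, then $u\in H^2(\Omega)$ and
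\begin{equation}\label{H2}
\|u\|_{H^2(\Omega)}\le C\big(\|\Delta u\|_\Omega+\|u\|_\Omega\big).
\end{equation}

The \emph{cells} $\Gamma\ie\subset\Omega$, $i\in\I\e$, are finitely or countably many disjoint open convex sets. Let $r\ie$ be the inner radius of $\Gamma\ie$, and let $T\e=\Omega\setminus\overline{\bigcup_i\Gamma\ie}$. We assume that
\begin{equation}\label{cells}
\diam\Gamma\ie\le Cr\ie,\qquad r\e:=\sup_i r\ie\to0,\qquad
T\e\subset\{x:\dist(x,\partial\Omega)<\varrho\e\}
\end{equation}
with some $\varrho\e\to0$. Each cell contains a \emph{hole} $D\ie$, a Lipschitz domain with connected complement such that $\overline{D\ie}\subset\Gamma\ie$. Put
\[
D\e=\bigcup_i D\ie,\qquad \Omega\e=\Omega\setminus\bigcup_i\overline{D\ie}.
\]
It is understood that the perforated domain $\Omega\e$ is open. The cells and $T\e$ then cover $\Omega$ up to a null set.\footnote{It suffices to see that the cells are locally finite in $\Omega$. If infinitely many of them met a compact subset of $\Omega$, their diameters would tend to zero by \eqref{cells} and disjointness. The holes would then accumulate at a point of $\Omega$. Such a point lies in no cell, so it would be a non-interior point of $\Omega\e$.}

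\subsection{Assumptions on the holes}

Let $\B(d\ie,x\ie)$ be the smallest ball containing $D\ie$, and let $G\ie=\B(2d\ie,x\ie)\setminus\overline{D\ie}$. When only one cell is involved, we drop the indices from $\Gamma\ie$, $D\ie$, $G\ie$, $r\ie$, $d\ie$.

\subsubsection*{Shapes}
For all $u\in H^1(D)$ and $v\in H^1(G)$ we require
\begin{align}
\|u\|^2_{\partial D}&\le C\big(d^{-1}\|u\|_D^2+d\,\|\nabla u\|_D^2\big),\label{trace}\\
\|v-\langle v\rangle_G\|_G^2&\le Cd^2\|\nabla v\|_G^2,\label{neumann}\\
\|\widehat v\|_D^2+d^2\|\nabla\widehat v\|_D^2&\le C\big(\|v\|_G^2+d^2\|\nabla v\|_G^2\big),\label{ext}
\end{align}
where $\widehat v$ is the harmonic function in $D$ with the same trace on $\partial D$ as $v$. These are the uniform bounds of \cite{KT26} on the trace operator, the first non-zero Neumann eigenvalue and the harmonic extension, scaled back from the unit size to the size $d$.

\subsubsection*{Location and sizes}
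There is a constant $C_{\rm sec}>0$, necessarily at most $1$, such that
\begin{equation}\label{secure}
\B(C_{\rm sec}r\ie,x\ie)\subset\Gamma\ie,\qquad 2d\ie\le C_{\rm sec}r\ie .
\end{equation}
Let $Q\ie=\area(\partial D\ie)/\vol(\Gamma\ie)$, and let $Q\e:\R^n\to\R$ equal $Q\ie$ on $\Gamma\ie$ and zero outside the cells. Put $\mu=n/2$ if $n\ge3$, and fix any $\mu\in(1,\infty)$ if $n=2$. With $\square_k=k+[0,1]^n$, we assume that there are a constant $C_Q^->0$ and a function $Q$ vanishing outside $\overline\Omega$ such that
\begin{equation}\label{Q}
Q\ie\ge C_Q^-,\qquad
\sup_{k\in\Z^n}\|Q\|_{L^{2\mu}(\square_k)}<\infty,\qquad
\kappa\e:=\sup_{k\in\Z^n}\|Q\e-Q\|_{L^\mu(\square_k)}\to0 .
\end{equation}
A compact subset of $\Omega$ misses $T\e$ for small $\eps$. Hence $Q\ge C_Q^-$ a.e.\ in $\Omega$.

\subsection{The operators $\Res\e$ and $\Res$}

Let $\HS=H^1_0(\Omega)$ and $\J\e f=f|_{\Omega\e}$. Let $\HS\e=\J\e\HS$ be the space of functions in $H^1(\Omega\e)$ that vanish on $\partial\Omega$. Introduce the surface form and the bulk form
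\[
\fb\e[u,v]=\sum_{i\in\I\e}(u,v)_{\partial D\ie},\qquad
\fb[u,v]=\int_\Omega Qu\overline v\dd x,
\]
and abbreviate $\fb\e[u]=\fb\e[u,u]$, $\fb[u]=\fb[u,u]$. The scalar products are
\[
(u,v)_{\HS\e}=(\nabla u,\nabla v)_{\Omega\e}+\fb\e[u,v],\qquad
(u,v)_{\HS}=(\nabla u,\nabla v)_{\Omega}+\fb[u,v].
\]
We shall see that they make $\HS\e$ and $\HS$ Hilbert spaces. The identities
\begin{equation}\label{res}
(\Res\e f,v)_{\HS\e}=\fb\e[f,v]\quad(f,v\in\HS\e),\qquad
(\Res f,v)_{\HS}=\fb[f,v]\quad(f,v\in\HS)
\end{equation}
then define self-adjoint operators of norm at most $1$. Their non-zero eigenvalues are the numbers $(1+\lambda)^{-1}$, where $\lambda$ is an eigenvalue of \eqref{Steklov} or of the Dirichlet problem for \eqref{hom}, respectively.

\subsection{Main results}

Set
\[
\ell\ie=\begin{cases}1,&n\ge3,\\ \ln(r\ie/d\ie),&n=2,\end{cases}
\qquad
\eta\e=\Big(\sup_{i\in\I\e}d\ie\ell\ie\Big)^{1/2},\qquad
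\delta\e=\max\{\kappa\e,\eta\e\}.
\]
By \eqref{secure} we have $d\ie\ln2\le d\ie\ell\ie\le r\ie$. Thus $d\ie\le C\eta\e^2$ and $\delta\e\to0$.

\begin{theorem}\label{th1}
For all $v\in\HS\e$ and $f\in\HS$,
\begin{gather}
C^{-1}\|v\|_{H^1(\Omega\e)}\le\|v\|_{\HS\e}\le C\|v\|_{H^1(\Omega\e)},\label{th1:norms}\\
\|\Res\e\J\e f-\J\e\Res f\|_{\HS\e}\le C\delta\e\|f\|_{\HS}.\label{th1:est}
\end{gather}
\end{theorem}

The Hausdorff distance $\dist_H(X,Y)$ between compact sets is the least $t\ge0$ such that every point of either set is within distance $t$ of the other set.

\begin{theorem}\label{th2}
The spectra satisfy $\dist_H(\sigma(\Res\e),\sigma(\Res))\le C\delta\e$.
\end{theorem}

\begin{remark}
These statements contain \cite[Theorems~2.4 and~2.7]{KT26}. Two hypotheses made there are not used here: that the cells are polytopes, and that each hole contains a ball of radius comparable to $d\ie$. For $n\ge3$ the rates coincide. For $n=2$ the rate in \cite{KT26} has $|\ln d\ie|$ in place of $\ell\ie$. That rate is meant for small $\eps$, since $|\ln d\ie|$ could otherwise vanish, and $\ell\ie\le|\ln d\ie|$ as soon as $r\e\le1$.
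\end{remark}

\section{Auxiliary estimates}\label{sec3}

For $0<s<1$ put $\Phi(s)=\int_s^1t^{1-n}\dd t$.

\begin{lemma}\label{lem:dil}
Let $\Gamma\subset\R^n$ be a bounded open convex set of diameter $L$, and let $w\in H^1(\Gamma)$ have mean zero. Then, for $y\in\Gamma$ and $0<s\le\frac12$,
\begin{equation}\label{dil}
\|w\|_\Gamma^2\le L^2\Phi(\tfrac12)\|\nabla w\|_\Gamma^2,\qquad
\|w\|^2_{y+s(\Gamma-y)}\le3L^2s^n\Phi(s)\|\nabla w\|_\Gamma^2 .
\end{equation}
\end{lemma}

\begin{proof}
By density we may take $w$ smooth in $\Gamma$. Both bounds will follow from
\begin{equation}\label{dil0}
\int_\Gamma|w(x)-w(y+s(x-y))|^2\dd x\le\tfrac12L^2\Phi(s)\|\nabla w\|_\Gamma^2 .
\end{equation}
To prove \eqref{dil0}, move $y$ to the origin. By the Cauchy--Schwarz inequality,
\[
|w(x)-w(sx)|^2=\Big|\int_s^1x\cdot\nabla w(tx)\dd t\Big|^2
\le\Phi(s)\int_0^1t^{n-1}|x|^2|\nabla w(tx)|^2\dd t .
\]
Integrate over $x\in\Gamma$ and substitute $z=tx$. If $z\in t\Gamma$, then $z\in\Gamma$ and $t\ge|z|/L$. So the left-hand side of \eqref{dil0} is at most
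\[
\Phi(s)\int_0^1t^{-3}\int_{t\Gamma}|z|^2|\nabla w(z)|^2\dd z\dd t
\le\Phi(s)\int_\Gamma|z|^2|\nabla w(z)|^2\int_{|z|/L}^\infty t^{-3}\dd t\dd z,
\]
which equals its right-hand side.

For $s=\frac12$ the point $y+s(x-y)$ is the midpoint of $x$ and $y$. By symmetry and \eqref{dil0},
\begin{align*}
2\vol(\Gamma)\|w\|_\Gamma^2=\iint_{\Gamma\times\Gamma}|w(x)-w(y)|^2\dd x\dd y
&\le4\iint_{\Gamma\times\Gamma}\big|w(x)-w\big(\tfrac{x+y}2\big)\big|^2\dd x\dd y\\
&\le2\vol(\Gamma)L^2\Phi(\tfrac12)\|\nabla w\|_\Gamma^2 .
\end{align*}
This is the first bound. Using \eqref{dil0} once more,
\[
s^{-n}\|w\|^2_{y+s(\Gamma-y)}=\int_\Gamma|w(y+s(x-y))|^2\dd x
\le2\|w\|_\Gamma^2+L^2\Phi(s)\|\nabla w\|_\Gamma^2 .
\]
The second bound now follows from the first, since $\Phi(\frac12)\le\Phi(s)$.
\end{proof}

The next inequality is the core of the proof.

\begin{lemma}\label{lem:cell}
For every $u\in H^1(\Gamma\ie)$,
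\begin{equation}\label{cell}
\Big|\,\|u\|_{\partial D\ie}-Q\ie^{1/2}\|u\|_{\Gamma\ie}\Big|\le C\eta\e\|\nabla u\|_{\Gamma\ie}.
\end{equation}
\end{lemma}

\begin{proof}
Let $w=u-\langle u\rangle_\Gamma$. By the definition of $Q\ie$, the seminorms $\|\cdot\|_{\partial D}$ and $Q\ie^{1/2}\|\cdot\|_\Gamma$ agree on constants. By the triangle inequality, the left-hand side of \eqref{cell} is therefore at most
\[
\|w\|_{\partial D}+Q\ie^{1/2}\|w\|_\Gamma .
\]

Apply Lemma~\ref{lem:dil} with $y=x\ie$ and $s=d/(C_{\rm sec}r)$. By \eqref{secure}, $s\le\frac12$ and $D\subset\B(d,y)\subset y+s(\Gamma-y)$. Moreover, $Ls\le Cd$ and $s^{n-2}\Phi(s)\le\ell\ie$. Hence $\|w\|_D^2\le Cd^2\ell\ie\|\nabla u\|_\Gamma^2$, and \eqref{trace} gives
\[
\|w\|^2_{\partial D}\le C(d\,\ell\ie+d)\|\nabla u\|_\Gamma^2\le C\eta\e^2\|\nabla u\|_\Gamma^2 .
\]
Next, \eqref{trace} for the constant function $1$ gives $\area(\partial D)\le Cd^{n-1}$, so that $Q\ie\le Cd^{n-1}r^{-n}$. By the first bound in \eqref{dil},
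\[
Q\ie\|w\|_\Gamma^2\le Cd\,(d/r)^{n-2}\|\nabla u\|_\Gamma^2\le C\eta\e^2\|\nabla u\|_\Gamma^2 .\qedhere
\]
\end{proof}

We also need the standard inequality
\begin{equation}\label{div}
\|g\|_D^2\le d\,\|g\|_{\partial D}^2+d^2\|\nabla g\|_D^2,\qquad g\in H^1(D).
\end{equation}
To obtain it, apply the divergence theorem to the field $|g|^2(x-x\ie)$. This yields $n\|g\|_D^2\le d\|g\|^2_{\partial D}+2d\|g\|_D\|\nabla g\|_D$. The last term is at most $\|g\|_D^2+d^2\|\nabla g\|_D^2$, and $n\ge2$.

For $v\in H^1(\Omega\e)$ let $\Ext\e v\in H^1_{\rm loc}(\Omega)$ equal $v$ in $\Omega\e$ and $\widehat v$ in each hole. Thus $\J\e\Ext\e v=v$.

\begin{lemma}\label{lem:ext}
For $v\in H^1(\Omega\e)$ and $f\in\HS$,
\begin{gather}
\|\Ext\e v\|_{H^1(\Omega)}\le C\|v\|_{H^1(\Omega\e)},\qquad
\|\nabla\Ext\e v\|_\Omega\le C\|\nabla v\|_{\Omega\e},\label{P1}\\
\|f-\Ext\e\J\e f\|_{H^1(\Omega)}\le C\|\nabla f\|_{D\e}.\label{P2}
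\end{gather}
Moreover, $v\in\HS\e$ if and only if $\Ext\e v\in\HS$. In particular, $\HS\e$ is closed in $H^1(\Omega\e)$.
\end{lemma}

\begin{proof}
Harmonic extension preserves constants. So \eqref{ext} for $v-\langle v\rangle_G$, together with \eqref{neumann}, gives $\|\nabla\widehat v\|_D\le C\|\nabla v\|_G$. Applied to $v$ itself, \eqref{ext} gives $\|\widehat v\|_D\le C\|v\|_{H^1(G)}$. The sets $G\ie\subset\Omega\e$ are disjoint, and summing the squares proves \eqref{P1}.

The function $g=f-\Ext\e\J\e f$ vanishes in $\Omega\e$ and belongs to $H^1_0(D)$ in each hole $D$. Since $f-g$ is harmonic there, $\|\nabla g\|_D^2=(\nabla f,\nabla g)_D$, whence $\|\nabla g\|_D\le\|\nabla f\|_D$. Also $\|g\|_D\le d\|\nabla g\|_D$ by \eqref{div}. Summing the squares proves \eqref{P2}. It also shows that $g$ is the sum of an $H^1$-convergent series of functions from $\HS$. Hence $\Ext\e\J\e f=f-g\in\HS$. Conversely, $\Ext\e v\in\HS$ implies $v=\J\e\Ext\e v\in\HS\e$.
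\end{proof}

\section{Proof of the main results}\label{sec4}

\subsection{Preliminaries}

H\"older's inequality and the Sobolev embedding $H^1(\square_k)\subset L^{2\mu/(\mu-1)}(\square_k)$ give, for any measurable $q$ and any $u\in H^1(\Omega)$,
\begin{equation}\label{mult}
\int_\Omega|q||u|^2\dd x\le C\sum_{k\in\Z^n}\|q\|_{L^\mu(\square_k)}\|\mathscr{E}u\|^2_{H^1(\square_k)}
\le C\sup_{k\in\Z^n}\|q\|_{L^\mu(\square_k)}\,\|u\|^2_{H^1(\Omega)} .
\end{equation}
By \eqref{Q}, the supremum is bounded uniformly in $\eps$ for $q=Q$, $Q^2$ and $Q\e$, and it equals $\kappa\e$ for $q=Q\e-Q$. Since $Q\ge C_Q^-$ in $\Omega$, the norms $\|\cdot\|_\HS$ and $\|\cdot\|_{H^1(\Omega)}$ are equivalent on $\HS$. We use this without further mention.

\begin{lemma}\label{lem:forms}
For all $u,v\in H^1(\Omega)$,
\begin{equation}\label{forms}
\fb\e[u]\le C\|u\|^2_{H^1(\Omega)},\qquad
\big|\fb\e[u,v]-\fb[u,v]\big|\le C\delta\e\|u\|_{H^1(\Omega)}\|v\|_{H^1(\Omega)} .
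\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:cell} and the triangle inequality in $\ell^2(\I\e)$ give
\begin{equation}\label{sum}
\Big|\,\fb\e[u]^{1/2}-\|Q\e^{1/2}u\|_\Omega\Big|\le C\eta\e\|\nabla u\|_\Omega .
\end{equation}
By \eqref{mult}, $\|Q\e^{1/2}u\|_\Omega\le C\|u\|_{H^1(\Omega)}$, and the first bound follows. Multiplying \eqref{sum} by $\fb\e[u]^{1/2}+\|Q\e^{1/2}u\|_\Omega$ and using \eqref{mult} again, we get
\[
\big|\fb\e[u]-\fb[u]\big|\le C\eta\e\|u\|^2_{H^1(\Omega)}+\int_\Omega|Q\e-Q||u|^2\dd x\le C\delta\e\|u\|^2_{H^1(\Omega)} .
\]
Polarization, applied to $u$ and $v$ of unit norm, gives the second bound.
\end{proof}

\begin{lemma}\label{lem:holes}
For every $f\in\HS$ we have $\|\nabla\Res f\|_{D\e}\le C\eta\e\|f\|_\HS$.
\end{lemma}

\begin{proof}
The function $u=\Res f$ satisfies $-\Delta u=Q(f-u)$ and $\|u\|_\HS\le\|f\|_\HS$. Hence \eqref{mult} with $q=Q^2$ and \eqref{H2} give $\|u\|_{H^2(\Omega)}\le C\|f\|_\HS$. Apply \eqref{div} to $g=\partial_ju$, sum over the holes, and use the first bound in \eqref{forms}:
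\[
\|\partial_ju\|^2_{D\e}\le C\eta\e^2\big(\fb\e[\partial_ju]+\|\nabla\partial_ju\|_\Omega^2\big)\le C\eta\e^2\|u\|^2_{H^2(\Omega)} .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th1}}

Let $v\in\HS\e$ and $V=\Ext\e v\in\HS$. The functions $v$ and $V$ have the same traces on the boundaries of the holes, so the upper bound in \eqref{th1:norms} follows from \eqref{forms} and \eqref{P1}. The same two estimates give
\[
\|V\|_\HS^2=\|\nabla V\|_\Omega^2+\fb\e[V]+\big(\fb[V]-\fb\e[V]\big)
\le C\|v\|^2_{\HS\e}+C\delta\e\|V\|_\HS^2 .
\]
For small $\eps$ the last term can be absorbed, and we obtain
\begin{equation}\label{P3}
\|\Ext\e v\|_\HS\le C\|v\|_{\HS\e}.
\end{equation}
(Remark~\ref{rem:large} covers the finitely many other values of $\eps$.) Since $\Ext\e v$ extends $v$, this proves the lower bound in \eqref{th1:norms}.

Now let $f\in\HS$ and $u=\Res f$. By \eqref{res}, $(\nabla u,\nabla V)_\Omega=\fb[f-u,V]$. Therefore
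\begin{equation}\label{identity}
\begin{aligned}
(\Res\e\J\e f-\J\e u,v)_{\HS\e}
&=\fb\e[f-u,V]-(\nabla u,\nabla V)_{\Omega\e}\\
&=(\fb\e-\fb)[f-u,V]+(\nabla u,\nabla V)_{D\e}.
\end{aligned}
\end{equation}
By Lemmas~\ref{lem:forms} and~\ref{lem:holes}, the modulus of the right-hand side is at most $C\delta\e\|f\|_\HS\|V\|_\HS$. By \eqref{P3}, it is then at most $C\delta\e\|f\|_\HS\|v\|_{\HS\e}$. As $v\in\HS\e$ is arbitrary, \eqref{th1:est} follows.\qed

\begin{remark}\label{rem:large}
The proofs in \cite{KT26} are written for small $\eps$. For completeness we check \eqref{P3} for an arbitrary fixed $\eps$; constants in this remark may depend on it. On the cells, \eqref{Q} and \eqref{sum} give
\[
C_Q^-\|V\|^2_{\Omega\setminus T\e}\le\|Q\e^{1/2}V\|_\Omega^2\le C\big(\fb\e[V]+\|\nabla V\|_\Omega^2\big).
\]
In view of \eqref{P1}, it remains to show that $\|V\|_{T\e}\le C\|\nabla V\|_\Omega$. Extend $V$ by zero. If $\square_k$ meets $T\e$, the ball $B_k=\B(\varrho\e+\sqrt n+1,k)$ contains $\square_k$ and a unit ball centred on $\partial\Omega$. By the uniform regularity of $\Omega$, $\vol(B_k\setminus\Omega)\ge c>0$ with $c$ independent of $k$. As $V$ vanishes on $B_k\setminus\Omega$, the first bound in \eqref{dil} gives
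\[
c\,|\langle V\rangle_{B_k}|^2\le\|V-\langle V\rangle_{B_k}\|^2_{B_k}\le C\|\nabla V\|^2_{B_k}.
\]
Thus $\|V\|^2_{B_k}\le C\|\nabla V\|^2_{B_k}$. These balls cover $T\e$ with bounded overlap, and the claim follows by summation.
\end{remark}

\subsection{Proof of Theorem~\ref{th2}}

Consider the operator $S\e=\Ext\e\Res\e\J\e$ in $\HS$. We have
\[
S\e f-\Res f=\Ext\e(\Res\e\J\e f-\J\e\Res f)-(\Res f-\Ext\e\J\e\Res f).
\]
Estimate the first term by \eqref{P3} and \eqref{th1:est}, and the second by \eqref{P2} and Lemma~\ref{lem:holes}. This gives
\begin{equation}\label{S}
\|S\e-\Res\|_{\HS\to\HS}\le C\delta\e .
\end{equation}

Let $\mathscr N\e\subset\HS$ be the kernel of $\J\e$. Since $\J\e\Ext\e$ is the identity of $\HS\e$, the map
\[
W\e:\HS\to\HS\e\oplus\mathscr N\e,\qquad W\e f=(\J\e f,\ f-\Ext\e\J\e f),
\]
has the inverse $(v,g)\mapsto\Ext\e v+g$. By \eqref{th1:norms} and \eqref{P3}, $\|W\e\|+\|W\e^{-1}\|\le C$. The operator $A\e=\Res\e\oplus0$ is self-adjoint, and $S\e=W\e^{-1}A\e W\e$. Furthermore, $0\in\sigma(\Res\e)$, because $\Res\e$ annihilates $C_c^\infty(\Omega\e)$. Hence
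\begin{equation}\label{similar}
\sigma(S\e)=\sigma(A\e)=\sigma(\Res\e),\qquad
\|A\e-W\e\Res W\e^{-1}\|\le C\delta\e .
\end{equation}

If $A$ and $B$ are bounded operators in a Hilbert space and $A$ is self-adjoint, then every point of $\sigma(B)$ is within distance $\|A-B\|$ of $\sigma(A)$. Indeed, if $\dist(z,\sigma(A))>\|A-B\|$, then $\|(A-z)^{-1}(B-A)\|<1$, and $B-z$ is invertible by the Neumann series.

Take $(A,B)=(\Res,S\e)$. By \eqref{S} and \eqref{similar}, every point of $\sigma(\Res\e)$ is within distance $C\delta\e$ of $\sigma(\Res)$. Now take $(A,B)=(A\e,W\e\Res W\e^{-1})$. By \eqref{similar}, every point of $\sigma(\Res)$ is within distance $C\delta\e$ of $\sigma(\Res\e)$.\qed

\end{document}
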